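\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand\RRR{\mathbb{R}}
\newcommand\CCC{\mathbb{C}}
\newcommand\ZZZ{\mathbb{Z}}
\newcommand\Flow{\mathbf{F}}
\newcommand\Per{\mathrm{Per}}
\newcommand\Int{\mathrm{Int}\,}
\newcommand\id{\mathrm{id}}
\newcommand\eps{\varepsilon}
\newcommand\Cinf{\mathcal{C}^{\infty}}
\newcommand\EE{\mathcal{E}}
\newcommand\Eid{\mathcal{E}_{\id}}
\newcommand\PN{{\sf pn}}
\newcommand\hU{\widehat{U}}
\newcommand\hV{\widehat{V}}
\newcommand\hW{\widehat{W}}
\newcommand\scp[2]{\langle #1,#2\rangle}

\begin{document}

\title{Loops of shifts along the orbits of a flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{orbit preserving map, shift function, period function}
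\subjclass{37C10}

\begin{abstract}
Let $(\Flow_t)$ be a smooth flow, and consider a continuous family of maps of the form $x\mapsto\Flow_{\alpha(x)}(x)$ with smooth $\alpha$.
Away from singular points the functions $\alpha$ can be chosen to depend continuously on the parameter.
A theorem of S.~Maksymenko gives conditions under which the functions so chosen extend smoothly to a singular point.
It is used to glue local shift functions into a global one.
We give a short self-contained proof of this theorem, in which estimates for orbits of periodic transformations are replaced by the mean value theorem and one averaging argument.
\end{abstract}

\maketitle

\section{Introduction}

Throughout the paper $F$ is a smooth $(\Cinf)$ vector field on an $m$-dimensional manifold $M$.
The manifold may be non-compact and may have a boundary, to which $F$ is then tangent.
We write $\Flow:M\times\RRR\to M$ for the flow of $F$, $\Sigma$ for the set of zeros of $F$, $o_x$ for the orbit of $x$, and $\Per(x)$ for the least period of a periodic point $x\notin\Sigma$.

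A map of the form $h(x)=\Flow(x,\alpha(x))$ is called a \emph{shift}, and $\alpha$ is its \emph{shift function}.
Suppose that a smooth map $h$ is joined to the identity by a homotopy of orbit preserving maps.
Following the homotopy along each orbit, one obtains a shift function for $h$ on $M\setminus\Sigma$.
\emph{Does this function extend smoothly over $\Sigma$?}
The answer can be negative even when every map of the homotopy has a smooth shift function near each singular point, because on a closed orbit two shift functions may differ by a multiple of the period.

The main result of S.~Maksymenko's paper \cite[Th.~24]{ImSh} gives three conditions, each of which guarantees a positive answer.
The aim of this note is a simpler proof of that result (Theorem~\ref{th:main}), and hence of the gluing theorem \cite[Th.~25]{ImSh} deduced from it (Theorem~\ref{th:glue}).

The proof in \cite{ImSh} uses the description of the kernel of the shift map from \cite{Shifts,Periods}, and compares the kernels for different open sets by means of M.~Newman's theorem \cite{Newman}.
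It then normalizes the $1$-jets of the deformation and studies the shift by half a period, distinguishing whether or not this involution is continuous.
The decisive estimate is the lower bound for diameters of orbits of finite group actions due to A.~Dress \cite{Dress} and D.~Hoffman and L.~N.~Mann \cite{HM}, with a separate version for boundary points.

We use none of these steps.
Instead we close the homotopy up to a \emph{loop} of shifts.
The obstruction to the extension is the time $\mu(x)$ by which this loop moves $x$ along its orbit.
If $\mu(x)\neq0$, then the loop carries $x$ over the whole closed orbit $o_x$, and this has two consequences.
\begin{itemize}
\item
The derivatives of the maps in the loop carry $F(x)$ to every tangent line of $o_x$.
Hence they cannot all be close to the identity, as a closed curve has a tangent orthogonal to any given vector.
The formula expressing this also bounds $\mu$ along a ray when the linear part of $F$ is non-zero (Lemma~\ref{lm:C1}).
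\item
The orbits near $\Sigma$ are small.
Averaging over them shows that $\Sigma$ separates no connected open set (Lemma~\ref{lm:C0}).
\end{itemize}
Apart from calculus and lifting to the universal cover of a circle, we need only two classical facts, see \cite{Hirsch}.
The critical values of a smooth map between open subsets of $\RRR^m$ form a set of measure zero (Sard).
The boundary sphere of a ball is not contractible in the complement of an interior point of the ball (Brouwer).

\begin{remark}
The notions used below come from \cite{Shifts,ImSh}.
Lemmas~\ref{lm:deriv}, \ref{lm:period} and~\ref{lm:lift} are known from \cite{Shifts,Jets,Periods,ImSh}, and are proved here for completeness.
Lemma~\ref{lm:C0} is a statement of Newman's type, cf.\ \cite{Newman,MSZ}.
The idea of averaging over orbits and then applying a degree argument belongs to Newman and Dress \cite{Newman,Dress}; for smooth closed orbits Sard's theorem makes it very short.
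That the tangent of a closed curve must turn is classical \cite{Fenchel}, and J.~Yorke \cite{Yorke} used this to bound periods from below.
Our contribution is to apply these ideas to a loop of shifts.
\end{remark}

\subsection{Structure of the paper}
Definitions are collected in \S\ref{sect:prelim}, and \S\ref{sect:regular} deals with regular points.
The two theorems are stated and proved in \S\ref{sect:main}.
The examples of \S\ref{sect:examples} explain the role of the two main lemmas.

\section{Preliminaries}\label{sect:prelim}

\subsection{Shift map}
For an open set $U\subset M$ put $\hU=U\setminus\Sigma$, and let $i_U:U\subset M$ be the inclusion.
The \emph{shift map} is
$$
\varphi_U:\Cinf(U,\RRR)\to\Cinf(U,M),\qquad \varphi_U(\alpha)(x)=\Flow(x,\alpha(x)).
$$
Its image is denoted by $Sh(\Flow,U)$.

\begin{lemma}\label{lm:deriv}
Let $h=\varphi_U(\beta)$.
\begin{enumerate}
\item[\rm(1)]
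If $z\in\Sigma\cap U$ and $A$ is the linear part of $F$ at $z$, then $h(z)=z$ and $Dh(z)=e^{\beta(z)A}$.
\item[\rm(2)]
For every $x\in U$ the vector $Dh(x)F(x)$ is a multiple of $F(h(x))$.
\end{enumerate}
\end{lemma}
\begin{proof}
By the chain rule $Dh(x)v=D\Flow_{t}(x)v+d\beta(v)\,F(h(x))$, where $t=\beta(x)$.
It remains to recall that $D\Flow_t(z)=e^{tA}$ and $D\Flow_t(x)F(x)=F(\Flow_t(x))$.
\end{proof}

\subsection{Deformations}
Let $V\subset M$ be open, $T$ be a topological space, and $0\leq k\leq\infty$.
A \emph{$(T,k)$-deformation} in a set $\mathcal{H}\subset\Cinf(V,M)$ is a map $\Omega:V\times T\to M$ such that each $\Omega_\tau=\Omega(\cdot,\tau)$ lies in $\mathcal{H}$, and the $k$-jet $j^k\Omega_\tau(x)$ is continuous in $(x,\tau)$.
For $T=I=[0,1]$ it is called a \emph{$k$-homotopy}.
A \emph{shift function for $\Omega$} is a function $\Lambda:\hV\times T\to\RRR$ satisfying
$$
\Omega(x,\tau)=\Flow(x,\Lambda(x,\tau)).
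$$

Let $\EE(\Flow,V)$ consist of the smooth maps $h:V\to M$ which satisfy $h(x)\in o_x$ for all $x$ and are local diffeomorphisms at the points of $\Sigma\cap V$.
Those of them which are $k$-homotopic to $i_V$ in $\EE(\Flow,V)$ form the set $\Eid(\Flow,V)^k$.
Lemma~\ref{lm:deriv} and the homotopy $\varphi_V(s\alpha)$, $s\in I$, show that
\begin{equation}\label{equ:incl}
Sh(\Flow,V)\subset\Eid(\Flow,V)^k.
\end{equation}
For $V=M$ we drop $V$ from the notation.

\subsection{Period functions and $\PN$-points}
A \emph{period function} on $U$ is a continuous function $\mu:U\to\RRR$ with $\Flow(x,\mu(x))\equiv x$.
If $x\in\hU$ and $\mu(x)\neq0$, then $x$ is periodic and $\mu(x)\in\Per(x)\ZZZ$.
Period functions form a group under addition, and the difference of two continuous shift functions for one map is a period function.
The map $\varphi_U$ is called \emph{periodic} if some smooth period function on $U$ is not identically zero on $\hU$.

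\begin{definition}[{\cite[Defn.~13]{ImSh}}]\label{def:pn}
A point $z\in\Sigma$ is a \emph{$\PN$-point} if it has an open neighbourhood $U$ with the following properties: $\hU$ is connected, $\varphi_{\hU}$ is periodic, and $\varphi_W$ is periodic for no connected open $W$ with $z\in W\subset U$.
It is a \emph{strong $\PN$-point} if, in addition, some period function on $\hU$ tends to $+\infty$ at $z$.
\end{definition}

In \cite{ImSh} the last condition is imposed on the positive generator of the group of period functions on $\hU$.
By Lemma~\ref{lm:period} this makes no difference.

\section{Shift functions on the set of regular points}\label{sect:regular}

\begin{lemma}\label{lm:period}
Let $U\subset M\setminus\Sigma$ be open.
\begin{enumerate}
\item[\rm(1)]
A continuous shift function for a smooth map $h:U\to M$ is smooth.
In particular, period functions on $U$ are smooth.
\item[\rm(2)]
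Suppose $U$ is connected and $\nu\not\equiv0$ is a period function on $U$.
Then $\nu$ has no zeros, and every period function on $U$ is a constant multiple of $\nu$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\beta$ be a continuous shift function for $h$, and $x_0\in U$.
Choose a smooth function $f$ near the regular point $h(x_0)$ with $df(F)\neq0$.
Then $t=\beta(x)$ solves the equation $f(\Flow(x,t))=f(h(x))$.
By the implicit function theorem this equation has exactly one germ of a continuous solution through $(x_0,\beta(x_0))$, and that germ is smooth.
This proves (1).

The uniqueness also shows that the zero set of a period function is open.
So for connected $U$ this set is either empty or all of $U$.
Now let $\mu$ be any period function, and write $\mu(x_0)=p\,\Per(x_0)$, $\nu(x_0)=q\,\Per(x_0)$ with $p,q\in\ZZZ$, $q\neq0$.
The period function $q\mu-p\nu$ vanishes at $x_0$, whence $\mu=\frac{p}{q}\nu$.
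\end{proof}

The next lemma supplies the function $\Lambda$ that occurs in the statement of Theorem~\ref{th:main}.
It is not used in the proof of that theorem.

\begin{lemma}\label{lm:lift}
Let $T$ be simply connected and locally path connected, $\tau_0\in T$, and $\Omega$ be a $(T,0)$-deformation in $\EE(\Flow,V)$.
Then for every continuous shift function $\alpha:\hV\to\RRR$ for $\Omega_{\tau_0}$ there is a unique continuous shift function $\Lambda$ for $\Omega$ with $\Lambda_{\tau_0}=\alpha$.
\end{lemma}
\begin{proof}
Every point of $\hV\times T$ has an open neighbourhood $N\times T'$, with $T'$ connected, which $\Omega$ maps into a flow-box.
Let $p$ be the time coordinate of this box.
An orbit meets the box in at most countably many segments, so for $x\in N$ the connected set $\Omega(x\times T')$ lies in one segment.
Thus $\Omega(x,\cdot)$ is continuous as a map into $o_x$ regarded as $\RRR$ or $\RRR/\Per(x)\ZZZ$.
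It therefore has a unique continuous lift $\Lambda(x,\cdot):T\to\RRR$ with $\Lambda(x,\tau_0)=\alpha(x)$.

On $N\times T'$ the difference $\Lambda(x,\tau)-p(\Omega(x,\tau))$ does not depend on $\tau$.
Hence if $\Lambda_\tau$ is continuous at $x\in N$ for one $\tau\in T'$, then $\Lambda$ is continuous at all points of $x\times T'$.
As $\Lambda_{\tau_0}$ is continuous and $T$ is connected, $\Lambda$ is continuous everywhere.
\end{proof}

\section{Main result}\label{sect:main}

\begin{theorem}[{cf.\ \cite[Th.~24]{ImSh}}]\label{th:main}
Let $V\subset M$ be a connected open set in which $\Sigma$ is nowhere dense, and let $z\in\Sigma\cap V$.
Assume one of the following:
\begin{enumerate}
\item[\rm(a)] $z$ is not a $\PN$-point, and $k\geq0$;
\item[\rm(b)] $j^1F(z)=0$, and $k\geq1$;
\item[\rm(c)] $z$ is a strong $\PN$-point, and $k\geq1$.
\end{enumerate}
Let $T$ be a path connected space, $\Omega$ be a $(T,k)$-deformation in $Sh(\Flow,V)$, and $\Lambda$ be a continuous shift function for $\Omega$.
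Suppose that for some $\tau_0\in T$ the function $\Lambda_{\tau_0}$ is the restriction of a function $\alpha\in\Cinf(V,\RRR)$.

Then $z$ has an open neighbourhood $W\subset V$ such that, for all $\tau\in T$, the function $\Lambda_\tau|_{\hW}$ extends to a smooth shift function for $\Omega_\tau$ on $W$.
In the cases {\rm(b)} and {\rm(c)} one can take $W=V$.
\end{theorem}

In \cite{ImSh} the space $T$ is also compact, simply connected and locally path connected, and $\Lambda$ is the function given by Lemma~\ref{lm:lift} for an arbitrary smooth shift function $\alpha$ of $\Omega_{\tau_0}$.
Moreover, in (b) it is assumed there that $z$ is a $\PN$-point.
So Theorem~\ref{th:main} contains the original statement.

\begin{theorem}[{\cite[Th.~25]{ImSh}}]\label{th:glue}
Let $\Sigma$ be nowhere dense in $M$ and $0\leq k\leq\infty$.
Assume that every $z\in\Sigma$ satisfies one of {\rm(a)--(c)} and has a connected open neighbourhood $V$ with $Sh(\Flow,V)=\Eid(\Flow,V)^k$.
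Then $Sh(\Flow)=\Eid(\Flow)^k$.
\end{theorem}
\begin{proof}
Let $\Omega$ be a $k$-homotopy in $\EE(\Flow)$ from $\id_M$ to $h$, and $\Lambda$ be its continuous shift function with $\Lambda_0=0$.
By Lemma~\ref{lm:period}, $\Lambda_1$ is smooth on $M\setminus\Sigma$.
For $z$ and $V$ as in the statement, the restriction of $\Omega$ to $V\times I$ is a $k$-homotopy in $\Eid(\Flow,V)^k=Sh(\Flow,V)$.
So by Theorem~\ref{th:main}, $\Lambda_1$ extends smoothly to a neighbourhood of $z$.
These extensions agree with each other because $M\setminus\Sigma$ is dense.
Hence $h\in Sh(\Flow)$.
The opposite inclusion is \eqref{equ:incl}.
\end{proof}

Theorem~\ref{th:main} will follow from two lemmas about loops.
In the rest of this section $V$ and $z$ are as in the first sentence of that theorem.

\subsection{Loops of shifts}
A \emph{$k$-loop} is a $k$-homotopy $H$ in $Sh(\Flow,V)$ with $H_0=H_1=i_V$, together with a continuous shift function $\lambda:\hV\times I\to\RRR$ for $H$ such that $\lambda_0=0$.
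Then $\mu=\lambda_1$ is a period function on $\hV$, which we call the \emph{period function of the loop}.
Loops have the following two properties.
\begin{enumerate}
\item[(L1)]
If $x\in\hV$ and $t$ lies between $\lambda_a(x)$ and $\lambda_b(x)$, where $a\leq b$, then $\Flow(x,t)=H_s(x)$ for some $s\in[a,b]$.
In particular, if $\mu(x)\neq0$, then $o_x=H(x\times I)$.
\item[(L2)]
If $x\to y\in\Sigma\cap V$, then $H_s(x)\to y$ uniformly in $s$.
\end{enumerate}
The first is the intermediate value theorem.
The second holds since $H(y\times I)=y$ and $I$ is compact.

\subsection{The tangent of a closed orbit}

\begin{lemma}\label{lm:C1}
Let $\mu$ be the period function of a $1$-loop, and $A$ be the linear part of $F$ at $z$.
\begin{enumerate}
\item[\rm(1)]
If $A=0$, then $\mu$ vanishes at all regular points close to $z$.
\item[\rm(2)]
If $A\neq0$, then $\mu$ is bounded on some sequence of regular points converging to $z$.
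\end{enumerate}
\end{lemma}
\begin{proof}
We work in a chart in which $z$ is the origin of $\RRR^m$, or of a half-space if $z\in\partial M$.
Let $x\in\hV$ be so close to $z$ that $H(x\times I)$ lies in this chart, and let $u\in\RRR^m$ and $[a,b]\subset I$.
By (L1) and the mean value theorem for the function $t\mapsto\scp{\Flow(x,t)}{u}$, there is $s\in[a,b]$ such that
\begin{equation}\label{equ:mvt}
\scp{H_b(x)-H_a(x)}{u}=\bigl(\lambda_b(x)-\lambda_a(x)\bigr)\,\scp{F(H_s(x))}{u}.
\end{equation}

(1) By Lemma~\ref{lm:deriv}(1), $DH_s(z)=\id$ for all $s$.
Since $DH_s(x)$ is continuous in $(x,s)$, for $x$ near $z$ we have $\|DH_s(x)-\id\|<1$ for all $s\in I$.
If such an $x$ is regular, then
$$
\scp{DH_s(x)F(x)}{F(x)}>0,
$$
and Lemma~\ref{lm:deriv}(2) gives $\scp{F(H_s(x))}{F(x)}\neq0$ for all $s$.
Apply \eqref{equ:mvt} with $u=F(x)$ and $[a,b]=I$.
The left hand side is zero, whence $\mu(x)=0$.

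(2) Choose $v$ with $Av\neq0$, taking it in the half-space if $z\in\partial M$.
By Lemma~\ref{lm:deriv}(1) the matrix $J_s=DH_s(z)$ is invertible and commutes with $A$.
So the vector $u_s=AJ_sv=J_sAv$ is non-zero, and it depends continuously on $s$.
Continuity of $DH_s(x)$ also implies that, uniformly in $s$,
$$
H_s(\eps v)=\eps J_sv+o(\eps),\qquad F(H_s(\eps v))=\eps u_s+o(\eps),\qquad \eps\to+0.
$$
Taking $s=0$ we see that $\eps v$ is regular for small $\eps>0$.

Divide $I$ into finitely many segments $[a,b]$ such that $\scp{u_s}{u_a}>0$ for $s\in[a,b]$.
On each of them apply \eqref{equ:mvt} with $x=\eps v$ and $u=u_a$.
The left hand side is $O(\eps)$, while the last factor is at least $c\,\eps$ for some $c>0$ and all small $\eps$.
Hence $\lambda_b(\eps v)-\lambda_a(\eps v)=O(1)$.
Summing over the segments we get $\mu(\eps v)=O(1)$.
\end{proof}

\subsection{Connectedness of the set of regular points}

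\begin{lemma}\label{lm:C0}
Let $\mu\not\equiv0$ be the period function of a $0$-loop.
Then $\mu$ has no zeros, and $\hW$ is connected for every connected open $W\subset V$.
\end{lemma}
\begin{proof}
It is enough to prove that $\hW$ is connected whenever $\mu\not\equiv0$ on $\hW$.
Indeed, for $W=V$ this and Lemma~\ref{lm:period}(2) show that $\mu$ has no zeros, and then the same statement applies to every $W$.

So let $C$ be a component of $\hW$ on which $\mu$ is not identically zero, and therefore has no zeros.
Let $\overline{C}$ be its closure in $W$; then $\overline{C}\setminus C\subset\Sigma$.
Suppose that $C\neq\hW$, so that $W\setminus\overline{C}$ is a non-empty open set.

As $W\setminus\partial M$ is connected and dense in $W$, it contains a chart $\RRR^m$ which meets $\overline{C}$ and contains a point $c\notin\overline{C}$.
Let $y$ be a point of $\overline{C}$ nearest to $c$ in this chart.
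Taking $|x-c|-|y-c|$ as the last coordinate near $y$, we obtain a new chart $N\subset W$ in which $y=0$.
Since $C$ is open,
$$
C\cap N\subset\{x_m>0\},\qquad 0\in\overline{C}\setminus C.
$$
By (L2) there is a closed ball $B\subset N$ centered at $0$ with $H(B\times I)\subset N$.
For $x\in B\cap C$ the orbit $o_x=H(x\times I)$ is a connected subset of $N\setminus\Sigma$, so it lies in $C\cap N$.
Define $P:B\to\RRR^m$ by
$$
P(x)=\int_0^1\Flow(x,t\mu(x))\,dt\quad\text{for }x\in C,
\qquad
P(x)=x\quad\text{for }x\notin C.
$$
For $x\in C$ the point $P(x)$ is the time average of the closed orbit $o_x$.
Thus on $C\cap\Int B$ the map $P$ is smooth and constant along orbits, so $DP\cdot F=0$ there.
By Sard's theorem
\begin{equation}\label{equ:null}
P(C\cap\Int B)\ \text{ has measure zero.}
\end{equation}

On the other hand, $P$ is continuous on $B$.
This needs checking only at the points of $\overline{C}\setminus C$, where it follows from (L2), since $P(x)$ lies in the convex hull of $H(x\times I)$.
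For $x\in\partial B$ either $P(x)=x$, or both $x$ and $P(x)$ lie in $\{x_m>0\}$.
So the segments $[x,P(x)]$, $x\in\partial B$, miss $0$, and by compactness they miss an open ball $B'\subset B$ centered at $0$.
For $p\in B'$ these segments give a homotopy in $\RRR^m\setminus\{p\}$ between $P|_{\partial B}$ and the inclusion of $\partial B$.
That inclusion is not null-homotopic, so $p\in P(\Int B)$.

Since $P$ is the identity outside $C$, it follows that $P(C\cap\Int B)$ contains the non-empty open set $C\cap B'$.
This contradicts \eqref{equ:null}.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}
For each $\tau\in T$ choose $\alpha_\tau\in\Cinf(V,\RRR)$ with $\Omega_\tau=\varphi_V(\alpha_\tau)$.
Then $\mu_\tau=\Lambda_\tau-\alpha_\tau$ is a period function on $\hV$.
Take a path $\gamma:I\to T$ from $\tau_0$ to $\tau$, and run in succession through the three $k$-homotopies
$$
\varphi_V(s\alpha),\qquad \Omega_{\gamma(s)},\qquad \varphi_V((1-s)\alpha_\tau).
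$$
They have the shift functions
$$
s\alpha,\qquad \Lambda_{\gamma(s)},\qquad \mu_\tau+(1-s)\alpha_\tau,
$$
which match at the junctions.
Hence \emph{$\mu_\tau$ is the period function of a $k$-loop}.

If $\mu_\tau\equiv0$ for all $\tau$, then the functions $\alpha_\tau$ are the required extensions, with $W=V$.
So suppose that one of the functions $\mu_\tau$, call it $\mu$, is not identically zero.
By Lemma~\ref{lm:C0}, $\mu$ has no zeros and $\hW$ is connected for every connected open $W\subset V$.
We show that this is impossible in the cases (b) and (c), and construct the extensions in the case (a).

\smallskip
(b) By Lemma~\ref{lm:C1}(1), $\mu$ vanishes near $z$, a contradiction.

\smallskip
(c) For some connected open neighbourhood $W\subset V$ of $z$ there is a period function $\theta$ on $\hW$ tending to $+\infty$ at $z$.
By Lemma~\ref{lm:period}(2), $\mu|_{\hW}$ is a non-zero constant multiple of $\theta$, so $|\mu|$ tends to $+\infty$ at $z$.
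This contradicts Lemma~\ref{lm:C1}, whether or not $A=0$.

\smallskip
(a) The set $\hV$ is connected, and $\varphi_{\hV}$ is periodic because of $\mu$.
As $z$ is not a $\PN$-point, it has a connected open neighbourhood $W\subset V$ carrying a smooth period function $w$ with $w|_{\hW}\not\equiv0$.
Since $\hW$ is connected, Lemma~\ref{lm:period}(2) gives constants $q_\tau$ such that $\mu_\tau=q_\tau w$ on $\hW$.
Thus for every $\tau$ the smooth function $\alpha_\tau+q_\tau w$ on $W$ extends $\Lambda_\tau|_{\hW}$.
It is a shift function for $\Omega_\tau$ on all of $W$, because $\Omega_\tau$ fixes the singular points.
\qed

\section{Examples}\label{sect:examples}

If $\Sigma$ separates no connected open set, for instance if it is discrete and $m\geq2$, then Lemma~\ref{lm:C0} is immediate from Lemma~\ref{lm:period}.
The first example shows why it is needed in general.

\begin{example}
Let $\Flow(\zeta,r,t)=(e^{irt}\zeta,r)$ on $\CCC\times\RRR$.
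The plane $\{r=0\}\subset\Sigma$ separates every neighbourhood of the origin, so the origin is not a $\PN$-point.
Let $W$ be any connected neighbourhood of it.
Then $2\pi/r$ is a non-zero period function on $\hW$.
However, $\varphi_W$ is not periodic: for a period function $w$ on $W$ the continuous function $rw$ takes values in $2\pi\ZZZ$ and vanishes at the origin.

The proof of case (a) in \cite{ImSh} assumes that, for a suitable $W$, either $\hW$ carries no non-zero period function or $\varphi_W$ is periodic.
So it does not cover this flow.
Here Lemma~\ref{lm:C0} shows that no non-zero period function comes from a loop.
\end{example}

The second example shows that Lemma~\ref{lm:C1} and the cases (b), (c) of Theorem~\ref{th:main} fail for $k=0$.
The flow is taken from \cite{Periods}, and the homotopy is an Alexander trick as in \cite{Partit}.

\begin{example}
Let $\Flow(\zeta,t)=e^{i|\zeta|^2t}\zeta$ on $\CCC$.
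The origin is a strong $\PN$-point with zero linear part.
Take a smooth function $\chi$ on $[0,\infty)$ which vanishes near $0$ and equals $1$ on $[1,\infty)$, and put
$$
\lambda_s(\zeta)=\frac{2\pi}{|\zeta|^2}\,\chi\Bigl(\frac{s|\zeta|^2}{1-s}\Bigr)\quad(0\leq s<1),
\qquad
\lambda_1(\zeta)=\frac{2\pi}{|\zeta|^2}.
$$
Let $H_s(\zeta)=\Flow(\zeta,\lambda_s(\zeta))$ and $H_s(0)=0$.
Each $H_s$ belongs to $Sh(\Flow)$, and $H_0=H_1=\id$.
Since $|H_s(\zeta)|=|\zeta|$, the map $H$ is continuous, so it is a $0$-loop.
Its period function $\lambda_1$ is unbounded at the origin.
\end{example}

\end{document}
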